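\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CMZV}{\mathsf{CMZV}}
\newcommand{\Eis}{\mathsf{Eis}}
\newcommand{\SL}{\mathrm{SL}}
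\newcommand{\sv}{\mathrm{sv}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\eqv}{\mathrm{eqv}}
\newcommand{\wt}{\mathrm{wt}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{qu}[thm]{Question}

\begin{document}
\title{\bf Iterated Eisenstein Integrals of Arbitrary Level\\ and Colored Multiple Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} In this paper, we extend to every level $N$ the two basic theorems which relate multiple zeta values to iterated integrals of Eisenstein series for $\SL_2(\Z)$. We show that each colored multiple zeta value of level $N$, weight $w$ and depth $r$ is $(2\pi i)^w$ times a $\Q$-linear combination of iterated Eisenstein integrals for $\Gamma_1(N)$ of length at most $r$. The case $N=1$ is due to Saad. We also construct zeta generators of level $N$ and prove that they factorize the cocycles of iterated Eisenstein integrals. For $N=2$ this is a conjecture of Claasen, Doroudiani, Duhr, Kleinschmidt, Lippert, Schlotterer and Sohnle. It follows that Brown's equivariant iterated Eisenstein integrals exist for all congruence subgroups and in all lengths.

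\section{Introduction}
Multiple zeta values (MZVs) are iterated integrals on the projective line with three points removed. Brown \cite{BrMMV} found that they also occur among the iterated integrals of Eisenstein series for $\SL_2(\Z)$, and two theorems make this link precise. The first, due to Brown \cite{BrEqv}, concerns the generating series of these integrals whose letters are derivations of the fundamental group of a punctured elliptic curve. Its failure to be modular is governed by MZVs, and it can be repaired by means of complex conjugates and single-valued MZVs. The resulting \emph{equivariant iterated Eisenstein integrals} were made explicit in terms of \emph{zeta generators} by Dorigoni et al.\ \cite{DDD}. The second theorem, due to Saad \cite{Saad}, says that every MZV is a linear combination of iterated Eisenstein integrals.

Much less is known for congruence subgroups, which are the groups needed for elliptic Feynman integrals. The elliptic Knizhnik--Zamolodchikov--Bernard (KZB) connection of level $N$ was constructed by Calaque and Gonzalez \cite{CG}, and Hopper \cite{Hopper} studied its Hodge theory and its degeneration. Duhr and Lippert \cite{DL} obtained equivariant integrals of length one. Recently, Claasen et al.\ \cite{CDD} proposed a construction in all lengths for $N=2$. They reduced its equivariance to a conjectural factorization of the $S$-cocycle \cite[(2.69)]{CDD} and tested it through total modular weight 10. In this paper, we will prove this factorization, together with the analogues of both theorems above, at every level.

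We first fix some notation. Throughout, $N$ is a positive integer, $\mu_N$ is the group of $N$th roots of unity, $\ee(z):=e^{2\pi iz}$, and $q^n:=\ee(n\tau)$ for $\tau$ in the upper half-plane. For $k_1,\dots,k_r\in\N$ and $\xi_1,\dots,\xi_r\in\mu_N$ with $(k_1,\xi_1)\ne(1,1)$, the number
\begin{equation*}
\Li_{k_1,\dots,k_r}(\xi_1,\dots,\xi_r):=\sum_{n_1>\cdots>n_r>0}\frac{\xi_1^{n_1}\cdots\xi_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}}
\end{equation*}
is a \emph{colored MZV} (CMZV) of level $N$, weight $k_1+\cdots+k_r$ and depth $r$. Let $\CMZV^N_w$ be the $\Q$-span of those of weight $w$, with $\CMZV_0^N=\Q$, and put
\begin{equation*}
\cZ_w:=\sum_{0\le j\le w}(2\pi i)^{-j}\,\CMZV^N_j .
\end{equation*}

Let $\cT:=(\frac1N\Z/\Z)^2$. For $k\ge2$ and $\alpha=(\alpha_1,\alpha_2)\in\cT$ with $0\le\alpha_1<1$, define
\begin{equation}\label{eq:Eis}
E_{k,\alpha}(\tau):=\frac{(-1)^kB_k(\alpha_1)}{k!}-\sum_{m\ge1}\ \sum_{0<n\in\Z-\alpha_1}\frac{\ee(-m\alpha_2)n^{k-1}}{(k-1)!}q^{mn}
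-(-1)^k\sum_{m\ge1}\ \sum_{0<n\in\Z+\alpha_1}\frac{\ee(m\alpha_2)n^{k-1}}{(k-1)!}q^{mn},
\end{equation}
where $B_k$ is the Bernoulli polynomial. For $(k,\alpha)\ne(2,0)$ this is an Eisenstein series of weight $k$ for $\Gamma(N)$, and for $\Gamma_1(N)$ if $\alpha_1=0$. Consider 1-forms
\begin{equation}\label{eq:forms}
\omega_l=E_{k_l,\alpha^{(l)}}(\tau)\,\tau^{j_l}\,d\tau,\qquad 0\le j_l\le k_l-2,\quad (k_l,\alpha^{(l)})\ne(2,0).
\end{equation}
As $y\to\infty$, the iterated integral $\int_{i/y}^{iy}\omega_1\cdots\omega_s$ is a polynomial in $y$ up to an exponentially small error. The constant term of this polynomial is the \emph{iterated Eisenstein integral} $\int_0^{i\infty}\omega_1\cdots\omega_s$ (cf.\ \cite{BrMMV}). It has length $s$ and modular weight $k_1+\cdots+k_s$. We write $\cE(r,n)$ for the $\Q$-span of those of length at most $r$ and modular weight at most $n$ in which every $\alpha^{(l)}$ has first entry 0. Thus only Eisenstein series for $\Gamma_1(N)$ are allowed. We have $1\in\cE(0,0)$, and the shuffle product gives
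\begin{equation}\label{eq:Eprod}
\cE(r,n)\,\cE(r',n')\subset\cE(r+r',n+n').
\end{equation}

Our first main result, Thm.~\ref{thm:CMZV}, states that every CMZV of level $N$ and weight $w$ satisfies
\begin{equation*}
\Li_{k_1,\dots,k_r}(\xi_1,\dots,\xi_r)\in(2\pi i)^w\,\cE(r,w+r).
\end{equation*}
The second concerns the generating series $I(\tau)$ of the iterated integrals of the forms \eqref{eq:forms}, with values in a group $\exp\fu_\C$ of automorphisms coming from the KZB connection. The group $\SL_2(\Z)$ acts on the letters by operators $U_\gamma$, and $I(\gamma\tau)=U_\gamma I(\tau)U_\gamma^{-1}C_\gamma$ for a cocycle $C_\gamma$. In Thm.~\ref{thm:factor} we prove that
\begin{equation*}
C_\gamma=\big(U_\gamma\bM U_\gamma^{-1}\big)\,X_\gamma\,\bM^{-1},
\end{equation*}
where $X_\gamma\in\exp\fu$ has rational coefficients and $\bM$ is a series in zeta generators which does not depend on $\gamma$. For $N=2$ and $\gamma=S$ this is the conjecture of \cite{CDD}; see Remark~\ref{re:conj}. The equivariant integrals are then obtained in Thm.~\ref{thm:eqv}.

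Several ideas in the proofs come from level one. The construction of a Galois action in genus one by gluing appears there in the work of Enriquez \cite{En} and of Hain and Matsumoto \cite{HM}, who also split it into geometric and arithmetic parts. The idea of extracting MZVs from the $S$-cocycle by comparing the two basic cycles of the torus is Saad's \cite{Saad}, and the shape of the equivariant series is Brown's \cite{BrEqv}. At level $N$ the degenerate curve has $N$ components, and we must work with all complex embeddings of $\Q(\mu_N)$ at once.

The paper proceeds as follows. Section \ref{sec:lemmas} contains some lemmas on Eisenstein series and mixed Tate motives. In section \ref{sec:KZB} we express $I(\tau)$ through the monodromy of the KZB equation. In section \ref{sec:cusp} we compute the limit of this monodromy at the cusp and define the zeta generators. The three main theorems are proved in sections \ref{sec:CMZV}, \ref{sec:factor} and \ref{sec:eqv}, and the last section raises a question.

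\section{Lemmas on Eisenstein series and mixed Tate motives}\label{sec:lemmas}
In this section, we state the known results that we need and draw three simple consequences. For $\gamma\in\SL_2(\Z)$ we always denote the bottom row by $(c,d)$ and set $j_\gamma:=c\tau+d$. We put $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\begin{lem}\label{lem:Kron} \emph{(cf.\ \cite[\S3]{Zagier})}
For $|\mathrm{Im}\,z|<\mathrm{Im}\,\tau$ and $u=\ee(z)$, consider the Laurent series in $x$
\begin{equation}\label{eq:Kron}
F(z,x;\tau):=\frac{u}{u-1}+\frac1{e^x-1}-\sum_{m,n\ge1}\big(u^me^{nx}-u^{-m}e^{-nx}\big)q^{mn}.
\end{equation}
It extends meromorphically to $z\in\C$, with simple poles on $\Z+\Z\tau$ and no others, and
\begin{equation*}
F(z+1,x)=F(z,x),\quad F(z+\tau,x)=e^{-x}F(z,x),\quad
F\Big(\frac z{j_\gamma},\frac x{j_\gamma};\gamma\tau\Big)=j_\gamma\, e^{czx/j_\gamma}F(z,x;\tau).
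\end{equation*}
\end{lem}

For $\alpha\in(\frac1N\Z)^2$ put $\alpha_\tau:=\alpha_1\tau+\alpha_2$ and
\begin{equation*}
F_\alpha(z,x):=e^{-\alpha_1x}F(z-\alpha_\tau,x),\qquad f_\alpha(z,x):=F_\alpha(z,x)-\frac1x .
\end{equation*}
These depend only on the class of $\alpha$ in $\cT$, and $f_\alpha$ is a power series in $x$. Lemma \ref{lem:Kron} gives
\begin{gather}
F_{\alpha\gamma^{-1}}\Big(\frac z{j_\gamma},\frac x{j_\gamma};\gamma\tau\Big)=j_\gamma\, e^{czx/j_\gamma}F_\alpha(z,x;\tau),\label{eq:Fmod}\\
\partial_xf_\alpha(z,x)\big|_{z=0}=\sum_{k\ge2}(k-1)E_{k,\alpha}(\tau)\,x^{k-2}.\label{eq:Egen}
\end{gather}
In particular $E_{k,\alpha\gamma^{-1}}(\gamma\tau)=j_\gamma^kE_{k,\alpha}(\tau)$ for $(k,\alpha)\neq(2,0)$. Let $\Eis_k$ be the $\Q$-span of the $E_{k,\alpha}$ with $(k,\alpha)\ne(2,0)$.

\begin{lem}\label{lem:Eis}
A $\Q$-basis of $\Eis_k$ is linearly independent over $\C$. For $\ell\in(\Z/N)^\times$, the rule $E_{k,(\alpha_1,\alpha_2)}\mapsto E_{k,(\alpha_1,\ell\alpha_2)}$ defines a $\Q$-linear automorphism of $\Eis_k$.
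\end{lem}
\begin{proof}
An Eisenstein series vanishes if its constant terms at all cusps vanish. For $E_{k,\alpha}$ these constant terms are rational, by \eqref{eq:Eis} and modularity. So the $\C$-linear relations among the $E_{k,\alpha}$ form the kernel of a rational matrix. The automorphism is the Galois action on Fourier coefficients.
\end{proof}

Next, let $\cX:=\mathbb P^1\setminus(\{0,\infty\}\cup\mu_N)$, with coordinate $u$. By the base points $0$, $\infty$ and $\xi\in\mu_N$ we mean the unit tangent vectors for the local coordinates $u$, $1/u$ and $1-u/\xi$. Paths are composed from right to left. Let $\ff$ be the completed free Lie algebra over $\Q$ on $e_0$ and the $e_\xi$, and put $e_\infty:=-e_0-\sum_\xi e_\xi$. The weight of a word is its length, and its depth is the number of letters $e_\xi$ in it. For a path $p$ between base points, let $Z(p)\in\exp\ff_\C$ be the regularized transport along $p$ of
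\begin{equation}\label{eq:KZ}
dY=\frac1{2\pi i}\Big(e_0\frac{du}u+\sum_{\xi\in\mu_N}e_\xi\frac{du}{u-\xi}\Big)Y .
\end{equation}
Let $\Phi$ be the transport along the straight path from 0 to 1. Its part of depth 0 is 1. Its coefficients of weight $w$ and depth $r$, multiplied by $(2\pi i)^w$, span the same $\Q$-vector space as the CMZVs of weight $w$ and depth $r$.

\begin{lem}\label{lem:paths}
A coefficient of weight $w$ and depth $r$ of $Z(p)$ is a $\Q$-linear combination of products of coefficients of $\Phi$ of total weight at most $w$ and total depth at most $r$. In particular it lies in $\cZ_w$.
\end{lem}
\begin{proof}
Every path is a composite of small arcs around the punctures, with angles in $2\pi\Q$, and of images of the straight path or its inverse under the maps $u\mapsto\xi u^{\pm1}$. An arc around $s$ contributes the exponential of a rational multiple of $e_s$. The other pieces contribute $\Phi^{\pm1}$ with the $e_\xi$ permuted and $e_0$ possibly replaced by $e_\infty$. This substitution keeps the weight of a word and does not lower its depth.
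\end{proof}

We will use the following facts from Deligne and Goncharov \cite[\S\S1, 2, 4, 5]{DG}.
\begin{itemize}
\item[(M1)] The category of mixed Tate motives over $\Z[\mu_N,1/N]$ has a canonical graded fiber functor $\omega$ over $\Q$. We call its grading the weight and denote it by $\wt$, with $\Q(1)$ in weight 1. The Tannaka group is $\mathbb G_m\ltimes\cK$, where $\cK$ is pro-unipotent. The Lie algebra $\fk$ of $\cK$ is free on homogeneous generators of positive weight, and $(\fk^{\rm ab})_w$ is dual to $\mathrm{Ext}^1(\Q(0),\Q(w))$. By Borel's theorem, an extension splits if its period in $\C/(2\pi i)^w\Q$ vanishes at every complex embedding.

\item[(M2)] The unipotent fundamental groupoid of $\cX$ on the above base points is motivic in this category, as are the local monodromies and the map induced by $\cX\subset\mathbb G_m$. Under $\omega$ each path torsor becomes $\exp\ff$, with the $e_s$ in weight 1.
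\end{itemize}
For $g\in\cK$, let $\hat g$ be its action on the fundamental group at the base point 1. Let $g_s$ be the image under $g$ of the element 1 of the torsor of paths from $s$ to the base point 1. By (M2), $g$ acts on paths $y$ from $s$ to $s'$ by
\begin{equation}\label{eq:gaction}
g\cdot y=g_{s'}^{-1}\,\hat g(y)\,g_s,\qquad\text{where}\quad \hat g(e_s)=g_se_sg_s^{-1},\quad g_1=1 .
\end{equation}
The part of depth 0 of $g_s$ is 1, since the Kummer motive of a root of unity is split.

For $\ell\in(\Z/N)^\times$, let $\omega_\ell$ be the Betti realization at the embedding $\xi\mapsto\xi^\ell$. Let $Z_\ell:\omega_\ell\otimes\C\to\omega\otimes\C$ be the comparison isomorphism followed by $(2\pi i)^{-\wt}$. If $p$ has its end points in $\{0,1,\infty\}$, then $Z_\ell(p)$ is obtained from $Z(p)$ by the substitution $e_{\xi^\ell}\mapsto e_\xi$. Since $Z_\ell$ is rational on $\Q(1)$ and $\cK$-torsors over $\Q$ are trivial, we can write
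\begin{equation}\label{eq:period}
Z_\ell=m_\ell\circ\lambda_\ell,\qquad m_\ell\in\cK(\C),
\end{equation}
with a tensor isomorphism $\lambda_\ell:\omega_\ell\to\omega$ defined over $\Q$. We fix such a choice and call $m:=m_1$ a \emph{period element}. For $g=m$ we have $g_s=Z(\lambda_1^{-1}(1))$. Modulo any power of the augmentation ideal, $\lambda_1^{-1}(1)$ is a $\Q$-linear combination of paths. So by Lemma \ref{lem:paths},
\begin{equation}\label{eq:mcoef}
\text{for $g=m$, the coefficients of weight $w$ of each $g_s$ lie in $\cZ_w$.}
\end{equation}

Put $\theta:=(-1)^{\wt}$. For $N\le2$ we say that $m$ is \emph{real} if $\overline m=\theta m\theta$, that is, if $(2\pi i)^{\wt}m(2\pi i)^{-\wt}\in\cK(\mathbb R)$. Real period elements exist. Indeed, $\overline{Z_1}=\theta Z_1F_\infty$, where $F_\infty$ is the real Frobenius. The involution $\lambda_1F_\infty\lambda_1^{-1}$ is conjugate to $\theta$ under $\cK(\Q)$, so we may choose $\lambda_1$ to make it equal to $\theta$.

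\begin{lem}\label{lem:descent} \emph{(cf.\ \cite[Prop.~2.14]{DG})}
Let $M$ be a finite-dimensional representation of $\mathbb G_m\ltimes\cK$ over $\Q$, and let $W\subset M$ be a graded subspace. If $m_\ell^{-1}(W_\C)$ is defined over $\Q$ for every $\ell$, then $W$ is stable under $\cK$.
\end{lem}
\begin{proof}
Passing to an exterior power, we may assume that $W$ is spanned by one homogeneous vector $v$. The component of lowest weight of $m_\ell^{-1}v$ is $v$, so $m_\ell^{-1}v$ is itself rational. Suppose that $\fk v\ne0$, and let $w$ be minimal with $\fk_wv\neq0$. The map $\fk_w\to M$, $\sigma\mapsto\sigma v$, kills commutators, so its coordinates are classes in $\mathrm{Ext}^1(\Q(0),\Q(w))$. Up to sign, their periods at the embedding $\ell$ are the coordinates of $(2\pi i)^w(\log m_\ell)_wv$. But $-(\log m_\ell)_wv$ is a homogeneous component of $m_\ell^{-1}v$ and hence rational. By (M1) all these classes vanish, which is a contradiction.
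\end{proof}

\section{The KZB equation of level $N$ and its monodromy}\label{sec:KZB}
In this section, we show how the monodromy of the KZB equation produces iterated Eisenstein integrals. Props.~\ref{pro:ODE} and \ref{pro:mod} are forms of the flatness and the modularity of the connection of \cite{CG,Hopper}. We give short proofs because the exact normalization matters later.

Let $\ft$ be the completed Lie algebra over $\Q$ with generators $a$, $b$, $t_\alpha$ $(\alpha\in\cT)$ and the single relation
\begin{equation*}
\sum_{\alpha\in\cT}t_\alpha=[a,b].
\end{equation*}
It is free of rank $N^2+1$. We give $a$, $b$, $t_\alpha$ the bidegrees $(1,0)$, $(0,1)$, $(1,1)$. The first entry is called the \emph{$a$-degree}, the second the \emph{weight}, and their sum the \emph{degree}. Let $\fd$ be the Lie algebra of continuous derivations of $\ft$ which raise the degree by at least 1. All analytic statements are meant degree by degree. From now on $x=\ad a$. The KZB equation is
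\begin{equation}\label{eq:KZB}
\partial_zY=J(z)Y,\qquad J(z):=b+\sum_{\alpha\in\cT}f_\alpha(z,x)\,t_\alpha .
\end{equation}
By Lemma \ref{lem:Kron} we have $J(z+1)=J(z)$ and $J(z+\tau)=e^{-x}J(z)$. The residue of $J$ at $\alpha_\tau$ is $R_\alpha:=e^{-\alpha_1x}t_\alpha/2\pi i$.

Let $\eta$ be the Dedekind eta function and $\tilde z:=-2\pi i\,\eta(\tau)^2z$. Let $\Pi$ be the fundamental group of $\C/(\Z+\Z\tau)$ minus its $N$-torsion, based at the tangent direction $\tilde z>0$ at the origin. These groups are canonically identified for different $\tau$. Let $\fp$ be the Malcev Lie algebra of $\Pi$ over $\Q$.

Let $Y$ be the solution of \eqref{eq:KZB} with $Y\sim\tilde z^{\,t_0/2\pi i}$ at the base point. If $p\in\Pi$ lifts to a path from 0 to $n'+n\tau$, then the continuation $Y_p$ of $Y$ along this path satisfies
\begin{equation}\label{eq:monodromy}
Y_p(z+n'+n\tau)=e^{-na}\,Y(z)\,P_\tau(p)
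\end{equation}
for some $P_\tau(p)\in\exp\ft_\C$. The map $P_\tau$ is a homomorphism. It sends a loop around $\alpha_\tau$ to a conjugate of $e^{t_\alpha}$, and
\begin{equation}\label{eq:abel}
\log P_\tau(p)\equiv n(a+\tau b)+n'b\quad\text{modulo terms of degree at least 2}.
\end{equation}
So it induces a surjection $P_\tau:\fp_\C\to\ft_\C$. This is an isomorphism, as both sides are free of rank $N^2+1$.

Let $\eps_0$ be the derivation of $\ft$ with $\eps_0a=b$ and $\eps_0b=\eps_0t_\alpha=0$.

\begin{pro}\label{pro:ODE}
We have $\partial_\tau P_\tau=(\eps_0+\bA(\tau))P_\tau$, where $\bA(\tau)$ is the unique element of $\fd_\C$ with
\begin{equation}\label{eq:A}
\bA a=-\sum_{(k,\beta)\ne(2,0)}(k-1)E_{k,\beta}\,x^{k-1}t_\beta,\qquad
\bA t_\alpha=\sum_{(k,\beta)\ne(2,0)}(k-1)E_{k,\beta}\,\big[t_\alpha,\,x^{k-2}(t_{\alpha+\beta}-t_\beta)\big].
\end{equation}
Moreover $\bA=\sum_{k\ge2}\bA_k$, where $\bA_k\in\Eis_k\otimes_\Q\fd$ has bidegree $(k-1,1)$.
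\end{pro}
\begin{proof}
Consider the derivation $D:=(\partial_\tau P_\tau)P_\tau^{-1}$. Put $\nabla:=\partial_\tau-D$ and $H:=(\nabla Y)Y^{-1}$. Since $\nabla P_\tau(p)=0$, applying $\nabla$ to \eqref{eq:monodromy} shows that $H$ is single-valued in $z$, has period 1, and satisfies
\begin{equation}\label{eq:H}
H(z+\tau)=e^{-x}\big(H(z)-J(z)\big)+\frac{1-e^{-x}}{x}\,Da .
\end{equation}
Near $\alpha_\tau$ we can write $Y=h(z)(z-\alpha_\tau)^L$, where $h$ is holomorphic and invertible and $h(\alpha_\tau)Lh(\alpha_\tau)^{-1}=R_\alpha$. Here $e^{2\pi iL}=P_\tau(p)$ for a fixed loop $p$, so $\nabla L=0$. Thus $H$ has at most a simple pole at $\alpha_\tau$, with residue $-\alpha_1R_\alpha$. At the origin the normalization of $Y$ gives $H(0)=\partial_\tau(\log\eta^2)\,t_0/2\pi i=E_{2,0}\,t_0$.

The function $H_0:=\sum_\beta\partial_xf_\beta(z,x)t_\beta$ has period 1 and the same polar parts as $H$. It satisfies \eqref{eq:H} with $b$ in place of $Da$. Hence $W:=H-H_0$ is entire, has period 1, and
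\begin{equation*}
W(z+\tau)=e^{-x}W(z)+\frac{1-e^{-x}}{x}(Da-b).
\end{equation*}
By induction on the degree, the derivative of each component of $W$ is an entire elliptic function, so that the component is linear and, being periodic, constant. Therefore $Da=b+xW$. Evaluating at $z=0$ by \eqref{eq:Egen}, we find
\begin{equation*}
W=-\sum_{(k,\beta)\ne(2,0)}(k-1)E_{k,\beta}\,x^{k-2}t_\beta .
\end{equation*}
This gives the first formula in \eqref{eq:A} for $\bA:=D-\eps_0$.

Next take residues at $\alpha_\tau$ in the identity $\partial_zH=\nabla J+[J,H]$. Since $H+\alpha_1J$ is regular there, we get $DR_\alpha=[R_\alpha,(H+\alpha_1J)(\alpha_\tau)]$. Equivalently,
\begin{equation*}
Dt_\alpha=\Big[t_\alpha,\ e^{\alpha_1x}(H+\alpha_1J)(\alpha_\tau)+\frac{1-e^{\alpha_1x}}x\,Da\Big].
\end{equation*}
From $e^{\alpha_1x}F_\beta(z+\alpha_\tau,x)=F_{\beta-\alpha}(z,x)$ we obtain
\begin{equation*}
e^{\alpha_1x}(H_0+\alpha_1J)(\alpha_\tau)=\sum_\beta\partial_xf_{\beta}(0,x)\,t_{\alpha+\beta}-\frac{1-e^{\alpha_1x}}x\,b .
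\end{equation*}
Substituting $H=H_0+W$ and $Da=b+xW$ yields $Dt_\alpha=[t_\alpha,\sum_\beta\partial_xf_\beta(0,x)t_{\alpha+\beta}+W]$. This is the second formula in \eqref{eq:A}, because the term $E_{2,0}t_\alpha$ commutes with $t_\alpha$.

Finally, $\bA b$ has no term of degree 1 by \eqref{eq:abel}, and $[a,\bA b]=\sum_\alpha\bA t_\alpha-[\bA a,b]$. As $\ad a$ is injective in degrees at least 2, this determines $\bA b$ from \eqref{eq:A} by a homogeneous $\Q$-linear map. The remaining assertions follow.
\end{proof}

Let $\SL_2(\Z)$ act on $\ft$ by the automorphisms
\begin{equation*}
U_\gamma(v_1a+v_2b):=v_1'a+v_2'b,\quad\text{where }(v_1',v_2')=(v_1,v_2)\gamma^{-1},\qquad U_\gamma t_\alpha:=t_{\alpha\gamma^{-1}} .
\end{equation*}
Their Zariski closure is the reductive group $R:=\SL_2\times\SL_2(\Z/N)$. Its first factor acts on $a,b$ and its second factor permutes the $t_\alpha$. Put $Q(\tau):=e^{-\tau\eps_0}P_\tau$.

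\begin{pro}\label{pro:mod}
For each $\gamma\in\SL_2(\Z)$ there is an automorphism $\phi_\gamma$ of $\fp$, defined over $\Q$, such that
\begin{equation}\label{eq:Qmod}
Q(\gamma\tau)=U_\gamma\,Q(\tau)\,\phi_\gamma .
\end{equation}
Up to conjugation by a rational power of the loop around the origin, $\phi_\gamma$ is induced by the isomorphism $z\mapsto j_\gamma z$ from $\C/(\Z+\Z\gamma\tau)$ to $\C/(\Z+\Z\tau)$.
\end{pro}
\begin{proof}
Write $j=j_\gamma$. The automorphism $V:=e^{(\gamma\tau)\eps_0}U_\gamma e^{-\tau\eps_0}$ is given by
\begin{equation}\label{eq:V}
Va=ja,\qquad Vb=b/j-ca,\qquad Vt_\alpha=t_{\alpha\gamma^{-1}}.
\end{equation}
By \eqref{eq:Fmod} we have $j^{-1}J(z/j;\gamma\tau)=ca+e^{czx}V(J(z;\tau))$. So $e^{cza}V(Y(z;\tau))$, as a function of $z/j$, solves \eqref{eq:KZB} at $\gamma\tau$. By the transformation law of $\eta^2$, the parameters $\tilde z$ on the two curves differ by a constant factor $\ee(\nu)$ with $\nu\in\frac1{12}\Z$. Join the two base directions by an arc of angle $2\pi\nu$. Then
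\begin{equation*}
Y(z/j;\gamma\tau)=e^{cza}\,V(Y(z;\tau))\,e^{\nu t_0}.
\end{equation*}
The coefficient of $\gamma\tau$ in the lattice vector $(n'+n\tau)/j$ is $nj-c(n'+n\tau)$. So \eqref{eq:monodromy} gives $P_{\gamma\tau}(p')=e^{-\nu t_0}V(P_\tau(p))e^{\nu t_0}$ whenever $p'$ is the image of $p$ under $z\mapsto z/j$. This proves the claim, since $V$ fixes $t_0$ and $e^{t_0}$ is the monodromy around the origin.
\end{proof}

Choose a $\Q$-basis $(E_{k,i})_i$ of $\Eis_k$ and write $\bA_k=\sum_iE_{k,i}\,\eps_{k,i}$ with $\eps_{k,i}\in\fd$. Then $\partial_\tau Q=\Omega Q$, where $\Omega(\tau):=e^{-\tau\ad\eps_0}\bA(\tau)$. By \eqref{eq:Qmod},
\begin{equation}\label{eq:Omod}
j_\gamma^{-2}\,\Omega(\gamma\tau)=U_\gamma\Omega(\tau)U_\gamma^{-1}.
\end{equation}
For $\gamma\in\Gamma(N)$ this says that $V\bA_kV^{-1}=j_\gamma^{k-2}\bA_k$. The diagonal part of \eqref{eq:V} already multiplies $\bA_k$ by $j_\gamma^{k-2}$. Taking $c\neq0$, we see that $\bA_k$ commutes with the derivation $b\mapsto a$. So each $\eps_{k,i}$ is a highest weight vector for $\SL_2$ and generates a copy of $\mathrm{Sym}^{k-2}$. Consequently
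\begin{equation}\label{eq:Omega}
\Omega(\tau)=\sum_{k,i}\sum_{j=0}^{k-2}\frac{(-\tau)^j}{j!}E_{k,i}(\tau)\,\eps_{k,i}^{(j)},\qquad \eps_{k,i}^{(j)}:=(\ad\eps_0)^j\eps_{k,i},
\end{equation}
and $\eps_{k,i}^{(j)}$ has bidegree $(k-1-j,j+1)$.

Let $\fu\subset\fd$ be the closed Lie subalgebra generated by all $\eps_{k,i}^{(j)}$. By Lemma \ref{lem:Eis} and \eqref{eq:Omod}, it is normalized by $R$. For $\ell\in(\Z/N)^\times$, let $\varpi_\ell$ be the automorphism of $\ft$ which fixes $a,b$ and sends $t_{(\alpha_1,\alpha_2)}$ to $t_{(\alpha_1,\ell\alpha_2)}$. By \eqref{eq:A}, $\varpi_\ell^{-1}\bA\varpi_\ell$ is obtained from $\bA$ by applying the automorphism of Lemma \ref{lem:Eis} to its coefficients. Hence $\varpi_\ell$ normalizes $\fu$ and commutes with the rational derivation
\begin{equation*}
\cN:=\eps_0+\bA(i\infty).
\end{equation*}

Let $I(\tau)\in\exp\fu_\C$ be the solution of $\partial_\tau I=\Omega I$ which differs from $e^{-\tau\eps_0}e^{\tau\cN}$ by an exponentially small error as $\tau\to i\infty$. This is the generating series of the regularized iterated integrals of $\Omega\,d\tau$ from $i\infty$ to $\tau$. There is a constant isomorphism $P_\infty:\fp_\C\to\ft_\C$ with $Q(\tau)=I(\tau)P_\infty$, and \eqref{eq:Qmod} becomes
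\begin{equation}\label{eq:cocycle}
I(\gamma\tau)=U_\gamma I(\tau)U_\gamma^{-1}C_\gamma,\qquad C_\gamma=U_\gamma P_\infty\phi_\gamma P_\infty^{-1}\in\exp\fu_\C .
\end{equation}
Taking the constant term in $y$ of $I(i/y)I(iy)^{-1}$, we see that $C_S$ is the generating series of the regularized iterated integrals of $\Omega\,d\tau$ from $i\infty$ to 0.

\section{The limit at the cusp and the zeta generators}\label{sec:cusp}
As $\tau\to i\infty$, the punctured torus degenerates into a cycle of $N$ copies of $\cX$ (cf.\ \cite{Hopper}). In this section, we use this to compute $P_\infty$ and to let $\cK$ act on $\ft$.

For $n\in\Z$, define a weight-preserving homomorphism $\kappa_n:\ff\to\ft$ by
\begin{equation*}
\kappa_n(e_{\ee(v)}):=e^{-nx/N}t_{(n/N,v)},\qquad
\kappa_n(e_0):=b_n:=b+\sum_{\beta\in\cT}\Big(\frac{e^{-\beta_1x}}{e^x-1}-\frac1x\Big)t_\beta ,
\end{equation*}
where in the last sum $\beta_1$ is taken in the interval $(n/N-1,n/N]$. We have $b_{n-1}-b_n=\sum_\xi\kappa_n(e_\xi)$, and so
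\begin{equation}\label{eq:glue}
\kappa_n(e_\infty)=-\kappa_{n-1}(e_0).
\end{equation}
The defining relation of $\ft$ also gives $\kappa_{n+N}=e^{-x}\kappa_n$.

By a \emph{chain} we mean a sequence $p=(p_0,\dots,p_N)$ of paths on $\cX$, where $p_0$ goes from 1 to 0, $p_n$ goes from $\infty$ to 0 for $0<n<N$, and $p_N$ goes from $\infty$ to 1. We use the same word for a sequence $y$ of elements of the corresponding torsors in (M2), and then put
\begin{equation*}
\langle y\rangle:=e^a\,\kappa_N(y_N)\cdots\kappa_1(y_1)\,\kappa_0(y_0).
\end{equation*}

Let $\tau$ be purely imaginary and large. Draw $p_n$ in the strip $|\mathrm{Im}(z-n\tau/N)|\le|\tau|/2N$ using the coordinate $u=\ee(z-n\tau/N)$. We let its tails at 0 and $\infty$ run along the positive real $u$-axis and cut them at the boundary of the strip. These pieces fit together to form an element of $\Pi$, again denoted by $p$. Such \emph{chain loops} generate $\Pi$. Indeed, by van Kampen's theorem $\Pi$ is generated by one chain loop and the fundamental groups of the $N$ punctured annuli, and each element of the latter is a quotient of two chain loops.

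\begin{pro}\label{pro:limit}
For every chain $p$ we have $P_\infty(p)=\langle Z(p_0),\dots,Z(p_N)\rangle$.
\end{pro}
\begin{proof}
In the $n$th strip, apply \eqref{eq:Kron} to each $F_\beta$, with $\beta_1\in(n/N-1,n/N]$. This gives, uniformly in the strip,
\begin{equation*}
J(z)=\kappa_n\Big(e_0+\sum_{\xi}\frac u{u-\xi}\,e_\xi\Big)+O\big(e^{-\pi|\tau|/N}\big).
\end{equation*}
Since $dz=du/(2\pi iu)$, the main term is the image of \eqref{eq:KZ} under $\kappa_n$. The path has length $O(|\tau|)$ and the singularities at its ends are logarithmic, so the error in the transport is still exponentially small. Using \eqref{eq:glue} and $\eta^2=q^{1/12}(1+O(q))$, we get
\begin{equation*}
P_\tau(p)=e^{-\tau t_0/12}e^a\,\kappa_N(Z(p_N))\,e^{\tau b_{N-1}/N}\cdots\kappa_1(Z(p_1))\,e^{\tau b_0/N}\kappa_0(Z(p_0))\,e^{\tau t_0/12}+o(1).
\end{equation*}
On the other hand, $P_\tau(p)=e^{\tau\cN}P_\infty(p)+o(1)$. In each degree both main terms are polynomials in $\tau$, so they are equal. Now set $\tau=0$.
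\end{proof}

\begin{pro}\label{pro:rho}
There is a homomorphism $\rho:\cK\to\exp\fd$, defined over $\Q$ and compatible with the weight gradings, such that
\begin{equation}\label{eq:rho}
\rho(g)\langle y_0,\dots,y_N\rangle=\langle g\cdot y_0,\dots,g\cdot y_N\rangle
\end{equation}
for all chains $y$. The matrix entries of $\rho(g)$ are homogeneous polynomials over $\Q$ in the coefficients of the $g_s$.
\end{pro}
\begin{proof}
Consider the complete Lie algebra generated by $a$ and $N$ copies $\kappa_0(\ff),\dots,\kappa_{N-1}(\ff)$ of $\ff$, subject to \eqref{eq:glue} for $1\le n\le N$, where $\kappa_N$ stands for $e^{-x}\kappa_0$. The relations serve to eliminate the $N$ generators $\kappa_n(e_1)$, so this Lie algebra is free of rank $N^2+1$. It maps onto $\ft$ and is therefore a presentation of $\ft$.

Given $g$, define $c_0:=1$ and $c_n:=c_{n-1}\,\kappa_{n-1}(g_0)\,\kappa_n(g_\infty)^{-1}$ for $1\le n\le N$. Put
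\begin{equation}\label{eq:rhodef}
\rho(g)(e^a):=e^ac_N^{-1},\qquad\rho(g)\circ\kappa_n:=\Ad(c_n)\circ\kappa_n\circ\hat g\quad(0\le n<N).
\end{equation}
Then the second formula also holds for $n=N$. By \eqref{eq:gaction}, the two sides of \eqref{eq:glue} are conjugated by the same element $c_n\kappa_n(g_\infty)=c_{n-1}\kappa_{n-1}(g_0)$. So $\rho(g)$ is a well-defined endomorphism of $\ft$. It sends $b_0$ and each $t_\alpha$ to conjugates of themselves. It fixes $a$ modulo terms of degree at least 2, because the part of depth 0 of $g_s$ is 1. Hence $\rho(g)\in\exp\fd$.

If $y_n$ goes from $s$ to $s'$, then
\begin{equation*}
\rho(g)\kappa_n(y_n)=c_n\kappa_n(g_{s'})\,\kappa_n(g\cdot y_n)\,\big(c_n\kappa_n(g_s)\big)^{-1}.
\end{equation*}
The product of these expressions telescopes to \eqref{eq:rho}. The elements $\langle y\rangle$ include $e^a$ and all of $e^a\kappa_n(\exp\ff)$, so \eqref{eq:rho} determines $\rho(g)$. It follows that $\rho$ is a homomorphism compatible with the weight. The last assertion is clear from \eqref{eq:rhodef}.
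\end{proof}

Choose homogeneous free generators of $\fk$. Their images $\sigma_i\in\fd$ under $\rho$, of weight $w_i$ say, are the \emph{zeta generators of level $N$}. For $N=2$ there is exactly one in each odd weight $1,3,5,\dots$. Expanding the period element in words in the generators, we write
\begin{equation}\label{eq:M}
\bM:=\rho(m)=\sum_{r\ge0}\ \sum_{i_1,\dots,i_r}\frac{\mathsf f_{i_1\cdots i_r}}{(2\pi i)^{w_{i_1}+\cdots+w_{i_r}}}\,\sigma_{i_1}\cdots\sigma_{i_r},\qquad \mathsf f_{i_1\cdots i_r}\in\C.
\end{equation}
By \eqref{eq:mcoef} and Prop.~\ref{pro:rho}, the matrix entries of $\bM$ which raise the weight by $w$ lie in $\cZ_w$.

\begin{cor}\label{cor:rational}
For each $\ell\in(\Z/N)^\times$, the isomorphism $\iota_\ell:=\rho(m_\ell)^{-1}\varpi_\ell^{-1}P_\infty:\fp_\C\to\ft_\C$ is defined over $\Q$. In particular, $P_\infty=\bM\,\iota_1$ with $\iota_1$ rational.
\end{cor}
\begin{proof}
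The map $\varpi_\ell^{-1}\kappa_n$ is the substitution $e_{\xi^\ell}\mapsto e_\xi$ followed by $\kappa_n$. So Prop.~\ref{pro:limit} gives $\varpi_\ell^{-1}P_\infty(p)=\langle Z_\ell(p)\rangle$. By \eqref{eq:period} and \eqref{eq:rho} we get $\iota_\ell(p)=\langle\lambda_\ell(p)\rangle$, which is rational. The chain loops generate $\Pi$, so we are done.
\end{proof}

\section{Colored MZVs as iterated Eisenstein integrals}\label{sec:CMZV}
In this section, we recover the coefficients of $\Phi$ from those of $C_S$. Following Saad \cite{Saad}, we use the fact that $S$ exchanges the two basic cycles. We then pass to a quotient of $\ft$ in which one cycle sees all CMZVs of level $N$ while the other sees only MZVs.

\begin{thm}\label{thm:CMZV}
Every CMZV of level $N$, weight $w$ and depth $r$ lies in $(2\pi i)^w\,\cE(r,w+r)$.
\end{thm}
\begin{proof}
Let $A\in\Pi$ be the loop which runs from $z=0$ to $z=1$ just above the real axis. In the coordinate $u=\ee(z)$ it goes from 1 straight towards 0, turns once around 0 and comes back. Writing it as a quotient of two chain loops, we get $P_\infty(A)=\kappa_0(\Phi e^{e_0}\Phi^{-1})$ from Prop.~\ref{pro:limit}. For $\tau$ purely imaginary, multiplication by $j_S=\tau$ turns $A$ into a path from 0 to $\tau$ alongside the imaginary axis, which is a chain loop $p$. So Prop.~\ref{pro:mod} and \eqref{eq:cocycle} give, for some $\nu\in\Q$,
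\begin{equation}\label{eq:AB}
C_S\Big(\kappa_0(\Phi)\,(e^{b_0}-1)\,\kappa_0(\Phi)^{-1}\Big)=e^{-\nu t_0}\,U_S\big(\langle Z(p_0),\dots,Z(p_N)\rangle\big)\,e^{\nu t_0}-1 .
\end{equation}

Let $\ft'$ be the quotient of $\ft$ by all $t_\alpha$ with $\alpha_1\ne0$. It is free on $a$, $b$ and the $t_{(0,v)}$ with $v\neq0$. By \eqref{eq:A}, $\bA(\tau)$ descends to $\ft'$. There its values on $a$ and the $t_{(0,v)}$ involve only the series $E_{k,(0,v)}$, and the same holds for its value on $b$ by the last step in the proof of Prop.~\ref{pro:ODE}. By \eqref{eq:Omega}, $C_S$ therefore acts on the enveloping algebra of $\ft'$ as a sum of terms of the following form: a number in $\cE(s,K)$ times a rational operator which raises the degree by $K$ and the $a$-degree by at least $s$. We read \eqref{eq:AB} in this algebra.

We prove by induction on $r$, and for fixed $r$ on $w\ge r$, that the coefficients of $\Phi$ of weight $w$ and depth $r$ lie in $\cE(r,w+r)$. This is clear for $r=0$. For $r\ge1$ we compare the components of bidegree $(r,w+1)$ in \eqref{eq:AB}.

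Consider first the right-hand side. We have $U_St_{(\alpha_1,\alpha_2)}=t_{(-\alpha_2,\alpha_1)}$, so $U_S\kappa_n(e_\xi)$ vanishes in $\ft'$ unless $\xi=1$. Moreover $U_S$ exchanges the weight and the $a$-degree. Our component is thus a rational combination of products of coefficients of the $Z(p_n)$ on words in $e_0,e_1$ of total weight at most $r$. Such a word either has depth less than $r$ or is $e_1^r$. In the first case Lemma \ref{lem:paths} and the inductive hypothesis apply. In the second case the coefficient is rational, because the regularized integral of $du/(u-1)$ along $p_n$ lies in $\pi i\Z$. By \eqref{eq:Eprod}, the component has coefficients in $\cE(r,2r)\subset\cE(r,w+r)$.

Now consider the left-hand side. The map $\kappa_0$ sends a word of weight $w'$ and depth $r'$ to terms of weight $w'$ and $a$-degree at least $r'$. The factor $e^{b_0}-1$ has degree at least 1. So each contribution to our component has as its coefficient a product of a number in some $\cE(s,K)$ and of coefficients of $\Phi$, of weights $w_l$ and depths $r_l$, where
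\begin{equation*}
s+\sum_lr_l\le r,\qquad K+\sum_l(w_l+r_l)\le w+r .
\end{equation*}
If no $(w_l,r_l)$ equals $(w,r)$, this product lies in $\cE(r,w+r)$ by induction and \eqref{eq:Eprod}. The remaining contributions add up to $[\psi,b]$, where $\psi$ is the part of $\Phi$ of weight $w$ and depth $r$ with $e_0$ replaced by $b$ and $e_{\ee(v)}$ by $t_{(0,v)}$.

Hence $[\psi,b]$ has coefficients in $\cE(r,w+r)$. The elements $b$, $[a,b]$ and $t_{(0,v)}$ $(v\ne0)$ generate a free associative algebra, as one sees from their leading words $b$, $ab$, $t_{(0,v)}$. So $b$ and all the $t_{(0,v)}$ are free generators as well. In this algebra only polynomials in $b$ commute with $b$. Since $r\ge1$, the coefficients of $\psi$ are $\Q$-linear combinations of those of $[\psi,b]$. This completes the induction.
\end{proof}

\begin{re}
The proof is effective, since each step solves a finite linear system over $\Q$. For $N=1$, Saad \cite{Saad} has the slightly sharper bound $w+s$ for the modular weight of the integrals of length $s\le r$.
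\end{re}

\begin{cor}\label{cor:23}
Let $N$ be a power of $2$ or $3$. Then every period of a mixed Tate motive over $\Z[\mu_N,1/N]$ is a $\Q(\mu_N)[(2\pi i)^{\pm1}]$-linear combination of iterated Eisenstein integrals for $\Gamma_1(N)$.
\end{cor}
\begin{proof}
For these $N$ the periods are spanned over this ring by the CMZVs of level $N$. This is due to Brown \cite{BrMTZ} for $N=1$, to Deligne \cite{Del} for $N=2,3,4,8$, and to Hirose \cite{Hirose} in general.
\end{proof}

\begin{exa}
In depth one the theorem can be checked directly. The Dirichlet series of $E_{k,(0,v)}$ is $-\zeta(s-k+1)\big(\Li_s(\ee(-v))+(-1)^k\Li_s(\ee(v))\big)/(k-1)!$. Evaluating its Mellin transform at $s=k-1=w$ gives, for $0\le v<1$ and $(w,v)\ne(1,0)$,
\begin{equation*}
\frac{\Li_w(\ee(v))}{(2\pi i)^w}=-w\int_0^{i\infty}E_{w+1,(0,v)}(\tau)\,\tau^{w-1}d\tau-\frac{B_w(v)}{2\cdot w!}.
\end{equation*}
Taking $w=2$ and $v=1/4$, we find that Catalan's constant equals
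\begin{equation*}
8\pi^2\int_0^{i\infty}\sum_{m,n\ge1}\sin\Big(\frac{\pi m}2\Big)n^2q^{mn}\,\tau\,d\tau .
\end{equation*}
\end{exa}

\section{Factorization of the cocycles}\label{sec:factor}
In this section, we prove that the zeta generators normalize $\fu$ and deduce the factorization of $C_\gamma$. Put $\cG:=R\ltimes\exp\fu$. This is a pro-algebraic group of automorphisms of $\ft$, defined over $\Q$. Zariski closures are taken in the automorphism groups of the quotients $\ft_{\le n}$ of $\ft$ by its terms of degree greater than $n$.

\begin{lem}\label{lem:dense}
The automorphisms $P_\infty\phi_\gamma P_\infty^{-1}=U_\gamma^{-1}C_\gamma$, $\gamma\in\SL_2(\Z)$, form a Zariski dense subgroup of $\cG_\C$.
\end{lem}
\begin{proof}
They form a group by \eqref{eq:Qmod}. It suffices to show that the closure $\cG'$ of those with $\gamma\in\Gamma(N)$ contains $\exp\fu_\C$. The group $\cG'$ maps onto $\SL_2$. Write $\cG'\cap\exp\fu_\C=\exp\fu'$ and suppose that $\fu'\ne\fu_\C$. By nilpotence, $\fu_\C/(\fu'+[\fu_\C,\fu_\C])$ is a nonzero representation of $\SL_2$. Let $M\cong\mathrm{Sym}^{k-2}$ be an irreducible quotient of it. The image of $\cG'$ in $\SL_2\ltimes M$ meets $M$ trivially, so it is conjugate to $\SL_2$. Thus the image in $M$ of the cocycle $(C_\gamma)_{\gamma\in\Gamma(N)}$ is a coboundary.

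On the other hand, the image of $\Omega$ in $M$ is $E(\tau)e^{-\tau\eps_0}v$, where $v$ is a highest weight vector and $E\in\Eis_k\otimes\C$. We have $E\neq0$ by Lemma \ref{lem:Eis}, since the $\eps^{(j)}_{k,i}$ span $M$. Our cocycle is the period cocycle of $E$. If it is a coboundary, then some $(k-1)$-fold primitive of $E$ is a holomorphic modular form of weight $2-k\le0$. Such a form is constant, so $E=0$, which is a contradiction.
\end{proof}

Since $R$ is reductive, there is a canonical projection $\sigma\mapsto\sigma^{\ar}$ of $\fd$ onto its $R$-invariants.

\begin{pro}\label{pro:normal}
The group $\rho(\cK)$ normalizes $\cG$. Every $\sigma\in\rho(\fk)$ satisfies
\begin{equation*}
[\sigma,\fu]\subset\fu,\qquad\sigma-\sigma^{\ar}\in\fu,\qquad[\sigma,\cN]=0 .
\end{equation*}
\end{pro}
\begin{proof}
The group $\mathbb G_m\ltimes\cK$ acts on $\End(\ft_{\le n})$ by conjugation. Let $M$ be the space of polynomial functions on $\End(\ft_{\le n})$ of degree at most a given bound. Let $W\subset M$ consist of those which vanish on the image of $\cG$. The weight torus $\mathbb G_m$ normalizes $R$ and $\fu$, so $W$ is graded. Each $\varpi_\ell$ also normalizes $R$ and $\fu$. By Lemma \ref{lem:dense}, the group
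\begin{equation*}
\rho(m_\ell)^{-1}\,\cG_\C\,\rho(m_\ell)=\rho(m_\ell)^{-1}\varpi_\ell^{-1}\,\cG_\C\,\varpi_\ell\,\rho(m_\ell)
\end{equation*}
is therefore the Zariski closure of the automorphisms $\iota_\ell\phi_\gamma\iota_\ell^{-1}$. These are rational by Cor.~\ref{cor:rational}. Hence $m_\ell^{-1}(W_\C)$ is defined over $\Q$ for all $\ell$, and $W$ is stable under $\cK$ by Lemma \ref{lem:descent}. As $n$ and the bound are arbitrary, $\rho(\cK)$ normalizes $\cG$.

It follows that $\rho(\cK)$ normalizes $\cG\cap\exp\fd=\exp\fu$, and that
\begin{equation}\label{eq:commutator}
h\,\rho(g)^{-1}h^{-1}\rho(g)\in\cG\cap\exp\fd=\exp\fu\qquad(h\in R,\ g\in\cK).
\end{equation}
So $[\sigma,\fu]\subset\fu$, and the class of $\sigma$ in $\fd/\fu$ is $R$-invariant. The latter means that $\sigma-\sigma^{\ar}\in\fu$.

Finally, $U_{T^N}=e^{-N\eps_0}$, and the behavior of $I$ at $i\infty$ gives $C_{T^N}=e^{-N\eps_0}e^{N\cN}$. Thus $P_\infty\phi_{T^N}P_\infty^{-1}=e^{N\cN}$. Since $\varpi_\ell$ commutes with $\cN$, the derivation $\rho(m_\ell)^{-1}\cN\rho(m_\ell)=\frac1N\log(\iota_\ell\phi_{T^N}\iota_\ell^{-1})$ is rational. As $\cN$ is homogeneous of weight 1, Lemma \ref{lem:descent} shows that $\cK$ preserves the line $\Q\cN$. Being pro-unipotent, it fixes $\cN$.
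\end{proof}

We call $z_i:=\sigma_i^{\ar}$ the \emph{arithmetic part} of $\sigma_i$, and $\sigma_i-z_i\in\fu$ its \emph{geometric part}.

\begin{thm}\label{thm:factor}
Let $N\ge1$, and let $\bM$ be the series \eqref{eq:M} attached to any period element $m$. For every $\gamma\in\SL_2(\Z)$ we have
\begin{equation}\label{eq:factor}
C_\gamma=\big(U_\gamma\bM U_\gamma^{-1}\big)\,X_\gamma\,\bM^{-1},
\end{equation}
where $\log X_\gamma$ is a Lie series in the $\eps_{k,i}^{(j)}$ with rational coefficients. If $N\le2$ and $m$ is real, then $X_S$ contains only terms of even weight.
\end{thm}
\begin{proof}
Substituting $P_\infty=\bM\iota_1$ into \eqref{eq:cocycle} gives \eqref{eq:factor} with $X_\gamma=U_\gamma\iota_1\phi_\gamma\iota_1^{-1}$, which is defined over $\Q$. We can also write
\begin{equation*}
X_\gamma=\big(U_\gamma\bM^{-1}U_\gamma^{-1}\bM\big)\big(\bM^{-1}C_\gamma\bM\big).
\end{equation*}
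Both factors lie in $\exp\fu_\C$, by \eqref{eq:commutator} and Prop.~\ref{pro:normal}. Hence $\log X_\gamma\in\fu_\C\cap\fd=\fu$.

Now let $N\le2$ and let $m$ be real, so that $\overline\bM=\theta\bM\theta$. The series $E_{k,\alpha}$ have real Fourier coefficients, and $\eps_0$ and $\bA$ have weight 1. Therefore $\overline{\Omega(\tau)}=-\theta\,\Omega(-\bar\tau)\,\theta$, and so $\overline{I(\tau)}=\theta I(-\bar\tau)\theta$. Since $\alpha=-\alpha$ in $\cT$, we have $\theta U_S\theta=U_SU_{-1}$. By \eqref{eq:Omod} with $\gamma=-1$, the automorphism $U_{-1}$ commutes with $\fu$. It commutes with the $z_i$ too, hence with the $\sigma_i$ and with $\bM$. Evaluating \eqref{eq:cocycle} at $\tau=i$ gives
\begin{equation*}
X_S=U_S\,\big(I(i)\bM\big)^{-1}U_S^{-1}\,\big(I(i)\bM\big).
\end{equation*}
The preceding remarks now show that $\overline{X_S}=\theta X_S\theta$. As $X_S$ is rational, it commutes with $\theta$, which is the last assertion.
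\end{proof}

\begin{re}\label{re:conj}
Let us spell out the case $N=2$. Choosing an $f$-alphabet for the motivic alternating MZVs amounts to choosing free generators of $\fk$ and a real period element (cf.\ \cite{BrMTZ,Del}). The numbers $\mathsf f_{i_1\cdots i_r}$ are then the periods of the words in $f_1,f_3,f_5,\dots$. Conjugate all operators by $(2\pi i)^{\wt}$. This removes the denominators in \eqref{eq:M}, so that $\bM=\sum\mathsf f_{i_1\cdots i_r}\sigma_{i_1}\cdots\sigma_{i_r}$ with $\sigma_w$ homogeneous of weight $w$ for each odd $w\ge1$. It turns $X_S$ into a series in the $\eps^{(j)}_{k,i}$ in which every term has some even weight $2w$ and a coefficient in $\Q\pi^{2w}$. This is the factorization conjectured in \cite[(2.69)]{CDD}, up to conventions for the generators and the order of products; the grading used there corresponds to our weight. Prop.~\ref{pro:normal} supplies the normalizing property of the $\sigma_w$ and their decomposition into arithmetic and geometric parts, which are also used in \cite{CDD}.
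\end{re}

\begin{cor}
The $\Q$-algebra generated by the matrix entries of $C_S$ is $\bigcup_w\cZ_w$.
\end{cor}
\begin{proof}
One inclusion follows from \eqref{eq:factor}. For the other, note that the induction in the proof of Thm.~\ref{thm:CMZV} expresses each coefficient of $\Phi$ as a polynomial over $\Q$ in matrix entries of $C_S$.
\end{proof}

\section{Equivariant iterated Eisenstein integrals of level $N$}\label{sec:eqv}
In this section, we use the rationality of $X_\gamma$ to cancel the cocycle against its complex conjugate.

The element $m^{\sv}:=m\,\overline m^{\,-1}=Z_1\overline{Z_1}^{\,-1}$ does not depend on the choice of $m$. Up to conjugation by $(2\pi i)^{\wt}$, it is the element which defines Brown's single-valued periods \cite{BrSV}. Accordingly, for $g=m^{\sv}$, the coefficients of weight $w$ of the $g_s$, multiplied by $(2\pi i)^w$, are called \emph{single-valued CMZVs} of level $N$. Put $\bM^{\sv}:=\rho(m^{\sv})=\bM\,\overline\bM^{\,-1}$. Let $\bM^{\sv}(z)$ be obtained from the expansion of $m^{\sv}$ in words by substituting $z_i$, instead of $\sigma_i$, for the generators of $\fk$.

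\begin{thm}\label{thm:eqv}
Let $N\ge1$, and let $\bK$ be either $\exp\big((\log\bM^{\sv})^{\ar}\big)$ or $\bM^{\sv}(z)$. Then the real analytic function
\begin{equation*}
I^{\eqv}(\tau):=I(\tau)\,\bM^{\sv}\,\overline{I(\tau)}^{\,-1}\,\bK^{-1}
\end{equation*}
takes values in $\exp\fu_\C$ and satisfies
\begin{equation*}
\partial_\tau I^{\eqv}=\Omega\,I^{\eqv},\qquad I^{\eqv}(\gamma\tau)=U_\gamma\,I^{\eqv}(\tau)\,U_\gamma^{-1}\quad\text{for all }\gamma\in\SL_2(\Z).
\end{equation*}
For the first choice of $\bK$, its matrix entries are polynomials over $\Q[1/2\pi i]$ in the iterated integrals of the forms \eqref{eq:forms} from $i\infty$ to $\tau$, their complex conjugates, and single-valued CMZVs of level $N$.
\end{thm}
\begin{proof}
By Prop.~\ref{pro:normal}, both $\sigma$ and $\sigma^{\ar}$ lie in the normalizer of $\fu$ for $\sigma\in\rho(\fk)$, and they are congruent modulo $\fu$. So for either choice $\bK$ commutes with $R$ and $\bM^{\sv}\bK^{-1}\in\exp\fu_\C$. Since $\bM^{\sv}$ normalizes $\exp\fu_\C$, we get $I^{\eqv}(\tau)\in\exp\fu_\C$. The differential equation is clear.

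By \eqref{eq:cocycle} and \eqref{eq:factor}, we have $I(\gamma\tau)\bM=U_\gamma I(\tau)\bM\,U_\gamma^{-1}X_\gamma$. Multiply this on the right by the inverse of its complex conjugate. The real factor $U_\gamma^{-1}X_\gamma$ cancels, and we obtain
\begin{equation*}
I(\gamma\tau)\,\bM^{\sv}\,\overline{I(\gamma\tau)}^{\,-1}=U_\gamma\,I(\tau)\,\bM^{\sv}\,\overline{I(\tau)}^{\,-1}\,U_\gamma^{-1}.
\end{equation*}
This proves the equivariance, because $\bK$ commutes with $U_\gamma$. The last assertion follows from Prop.~\ref{pro:rho}, as the projection $\sigma\mapsto\sigma^{\ar}$ is defined over $\Q$.
\end{proof}

For $\gamma\in\Gamma(N)$ the operator $U_\gamma$ acts through $\SL_2$ alone. Hence the components of $I^{\eqv}$ are non-holomorphic modular functions for $\Gamma(N)$ with values in symmetric powers of the standard representation. For any congruence subgroup $\Gamma\supset\Gamma(N)$, the components which are invariant under the image of $\Gamma$ in $\SL_2(\Z/N)$ are modular for $\Gamma$. The choice $\bK=\bM^{\sv}(z)$ follows the construction of \cite{DDD} for $N=1$ and the proposal of \cite{CDD} for $N=2$.

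\section{Final remarks and a question}
We have shown that, at every level, the CMZVs are exactly the numbers which govern the modular behavior of $I(\tau)$. As in level one, the Lie algebra $\fu$ has relations attached to cusp forms (see \cite{HM,CDD}). So Thms.~\ref{thm:factor} and \ref{thm:eqv} concern those linear combinations of iterated Eisenstein integrals which occur as coefficients of $I(\tau)$. Other combinations are known to involve $L$-values of cusp forms \cite{BrMMV}.

For prime $N\ge5$, the motivic CMZVs of level $N$ do not span all motivic periods of mixed Tate motives over $\Z[\mu_N,1/N]$ (see \cite{Gon}). Our method therefore does not extend Cor.~\ref{cor:23} to these levels, and we leave the following question open.

\begin{qu}
Is it true for every $N$ that all periods of mixed Tate motives over $\Z[\mu_N,1/N]$ are $\Q(\mu_N)[(2\pi i)^{\pm1}]$-linear combinations of iterated Eisenstein integrals for $\Gamma(N)$?
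\end{qu}

\end{document}
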